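\documentclass[reqno,11pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\jap}[1]{\langle#1\rangle}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bS}{\mathbf S}
\newcommand{\calO}{\mathcal O}
\newcommand{\calG}{\mathcal G}
\newcommand{\calK}{\mathcal K}
\newcommand{\calQ}{\mathcal Q}
\newcommand{\fC}{\mathfrak C}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
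\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Inverse problem for non-self-adjoint Hankel operators]{An inverse spectral problem for non-self-adjoint Hankel operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask which normal operators are similar to a Hankel operator. This is the complex counterpart of the problem solved by Megretskii, Peller and Treil for self-adjoint operators. We give a complete answer when the continuous part of the spectral measure has dimension greater than one; the point spectrum and the multiplicities are arbitrary. On the real line the multiplicities at $\lambda$ and $-\lambda$ may differ by two. We show that on a spectrum of dimension greater than one they must coincide, and that this restriction survives trace class perturbations. Conversely, every non-invertible normal operator $N$ that is unitarily equivalent to $-N$ and has trivial or infinite-dimensional kernel is similar to a Hankel operator, and the similarity can be taken arbitrarily close to a unitary one. For example, multiplication by $z$ in the area $L^2$ space of a disc is similar to a Hankel operator exactly when the disc is centred at the origin.
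\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec.intro}

\subsection{Overview}
The inverse spectral theory of Hankel operators began with a question of Khrushchev and Peller: which operators are unitarily equivalent to the modulus of a Hankel operator? Treil \cite{Treil} showed that there are only two restrictions. The operator cannot be invertible, and its kernel must be trivial or infinite-dimensional.

Megretskii, Peller and Treil \cite{MPT} then described the self-adjoint Hankel operators themselves. Here exactly one more restriction appears. The spectral multiplicities at $\lambda$ and $-\lambda$ differ by at most two on the absolutely continuous spectrum and by at most one on the singular spectrum.

Non-self-adjoint Hankel operators entered the theory through the cubic Szeg\H{o} equation. G\'erard and Grellier \cite{GG} parametrised the compact ones by singular values and phases. G\'erard, Pushnitski and Treil \cite{GPT}, and Liang and Treil \cite{LT}, treated non-compact operators, where the existence of an operator with given data is equivalent to the asymptotic stability of a certain contraction. The data in these papers describe the modulus of a Hankel operator and its anti-linear version. The spectral structure of the linear operator cannot be read off from them.

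Much less is known about this structure. Abakumov \cite{Ab} studied the Jordan form of finite rank Hankel operators. Megretskii \cite{Me} found a non-zero quasinilpotent Hankel operator, and non-compact examples were given recently by Sang \cite{Sang}. The result closest to ours is due to Mart\'{\i}nez-Avenda\~no and Treil \cite{MT}: every compact set containing the origin is the spectrum of a Hankel operator. This describes the spectrum as a set. As far as we know, there has been no analogue of the theorem of \cite{MPT} that describes spectral measures and multiplicities in the complex plane.

A normal Hankel operator is a scalar multiple of a self-adjoint one (see \cite[Chapter~4]{MR}), so unitary equivalence leads to nothing new. The natural problem is the following.

\medskip
\textbf{Question:} \emph{Which normal operators are similar to a Hankel operator?}
\medskip

We answer this question for all normal operators whose continuous spectrum has dimension greater than one. The answer differs from the one on the real line: such a spectrum has to be \emph{exactly} symmetric about the origin. Continuous spectrum of dimension at most one is covered only in part; see Section~\ref{sec.open}.

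\subsection{The structure of the paper}
The results are stated in the rest of this section, and Section~\ref{sec.back} lists the classical facts that we use. The restrictions on multiplicities are proved in Section~\ref{sec.nec}. The construction of Hankel operators takes up Sections~\ref{sec.sys}--\ref{sec.suff}. Section~\ref{sec.trace} deals with trace class perturbations and gives a counterexample in dimension one.

\subsection{Notation}
Hilbert spaces are complex and separable, operators are bounded, and $\bS_1$ is the trace class, with norm $\norm{\cdot}_1$. An operator $\Gamma$ in the Hardy space $H^2$ is \emph{Hankel} if $\Gamma S=S^*\Gamma$, where $S$ is the shift.

In a Hilbert space with a conjugation $x\mapsto\overline x$ we use the symmetric bilinear form $(x,y)=\jap{x,\overline y}$. We write $T^\top$ for the transpose with respect to this form, so that $\norm{T^\top}=\norm T$, and $a\otimes b$ for the operator $x\mapsto(x,b)a$. In $H^2$ we conjugate the Taylor coefficients; then $S^\top=S^*$ and $\Gamma^\top=\Gamma$.

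Throughout, $N$ is a normal operator in a non-zero Hilbert space $X$, with spectral measure $E$. We realise it as multiplication by $\lambda$ in a direct integral
\[
X=\int_\bbC^\oplus X(\lambda)\,d\mu(\lambda),\qquad \nu(\lambda)=\dim X(\lambda)\in\{0,1,\dots,\infty\}.
\]
Here $\mu$ is the sum of a scalar spectral measure of $N$ and its reflection under $\lambda\mapsto-\lambda$. The \emph{asymmetry} of $N$ is
\[
\alpha(\lambda)=\abs{\nu(\lambda)-\nu(-\lambda)},\qquad\text{with }\infty-\infty=0 .
\]

\emph{Length} means one-dimensional Hausdorff measure. A finite measure $m$ on $\bbC$ is called \emph{thick} if it is carried by a countable union of Borel sets $\Delta$ of finite energy,
\[
\int_\Delta\int_\Delta\frac{dm(z)\,dm(\zeta)}{\abs{z-\zeta}}<\infty .
\]
This property depends only on the null sets of $m$. It holds if for $m$-a.e.\ $\lambda$ there is $d>1$ with $m\{z:\abs{z-\lambda}<r\}=O(r^d)$. In particular, it holds if $m$ is absolutely continuous with respect to area, and more generally if $m$ vanishes on all sets of Hausdorff dimension at most one. The zero measure is thick.

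\subsection{The main result}

\begin{theorem}\label{thm.main}
Let $N$ be a normal operator such that the continuous part of $\mu$ is thick. Then $N$ is similar to a Hankel operator if and only if the following conditions hold:
\begin{itemize}
\item[\rm(C1)] $N$ is not invertible;
\item[\rm(C2)] $\Ker N$ is trivial or infinite-dimensional;
\item[\rm(C3)] $\alpha\le1$ at every atom of $\mu$, and $\alpha=0$ almost everywhere with respect to the continuous part of $\mu$.
\end{itemize}
\end{theorem}

This is a combination of the next two theorems, neither of which makes any assumption on $\mu$.

\begin{theorem}[Restrictions]\label{thm.nec}
Let a normal operator $N$ be similar to a Hankel operator. Then {\rm(C1)} and {\rm(C2)} hold, and $\mu$-almost everywhere we have:
\begin{enumerate}
\item $\alpha\le2$;
\item $\alpha\le1$ on any Borel set of zero length;
\item $\alpha=0$ on any Borel set on which $\mu$ is thick.
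\end{enumerate}
For {\rm(iii)} it suffices that $N+K$ is similar to a Hankel operator for some $K\in\bS_1$.
\end{theorem}

The bounds in (i) and (ii) are those of \cite{MPT}, and they are attained by self-adjoint operators. Part (iii) has no counterpart on the line.

\begin{theorem}[Realisation]\label{thm.suff}
Let a normal operator $N$ satisfy {\rm(C1)--(C3)}. Then for every $\eps>0$ there are a Hankel operator $\Gamma$ and an invertible operator $U:H^2\to X$ such that
\[
U\Gamma U^{-1}=N,\qquad \norm U\norm{U^{-1}}\le1+\eps .
\]
\end{theorem}

\subsection{Consequences}
The following statements are immediate from these theorems.

\begin{corollary}
\begin{enumerate}
\item Let $\Omega\subset\bbC$ be a bounded Borel set of positive area. Multiplication by $z$ in $L^2(\Omega)$ is similar to a Hankel operator if and only if $\Omega=-\Omega$ up to a null set and every disc centred at $0$ meets $\Omega$ in a set of positive area.
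\item Every bounded sequence of distinct non-zero complex numbers that has $0$ as a limit point is the sequence of eigenvalues of a Hankel operator whose eigenvectors form a Riesz basis of $H^2$.
\item For every normal operator $N$, the operator $N\oplus(-N)\oplus0_{\ell^2}$ is similar to a Hankel operator.
\end{enumerate}
\end{corollary}

The theorem of \cite{MT} also follows. One applies Theorem~\ref{thm.suff} to a diagonal operator with infinite-dimensional kernel whose other eigenvalues are simple and dense in the given set with the origin removed.

Modulo the trace class, the thick part of the spectrum is the only obstruction of this kind that sets of zero length leave visible.

\begin{theorem}\label{thm.trace}
Suppose that $\mu$ is thick outside a Borel set $Z$ of zero length. Then $N+K$ is similar to a Hankel operator for some $K\in\bS_1$ if and only if $0$ lies in the essential spectrum of $N$ and $\alpha=0$ a.e.\ outside $Z$.
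\end{theorem}

\subsection{Informal description of the construction}
As in \cite{Treil,MPT,GPT}, we construct a model of the backward shift in the space $X$ and then map $X$ into $H^2$ by an observability operator $\calO$. In those papers the model is a contraction or a contractive semigroup, and $\calO$ is an isometry once asymptotic stability is known. For complex spectrum, the algebraic relations only lead to $\calO^\top\calO=I$. This identity gives no bound on the norm of $\calO$, and the main task is to obtain one.

We do this in three stages. First, a small piece of the spectrum is parametrised by a Cantor set on the line, with the help of a Peano curve. The model then becomes a smooth perturbation, in the sense of Kato \cite{Kato}, of Clark's model \cite{Clark}. Next, the pieces are joined at widely separated frequencies, so that their errors, which are not summable, do not add up. Finally, pieces very close to the origin are attached in a different way in order to remove the kernel.

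\subsection{What can be said in dimension at most one?}\label{sec.open}
Our results do not decide the case when $\alpha$ takes the value $1$ or $2$ on a continuous spectrum that is not thick. Such asymmetry does occur, by \cite{MPT}. However, the conditions of Theorem~\ref{thm.nec} are not sufficient in this case, even when $\alpha\le1$; see Proposition~\ref{prp.example}.

\medskip
\noindent\textbf{Open question:} \emph{which continuous measures in the plane can carry the asymmetry of a normal operator similar to a Hankel operator?}

\section{Operator theoretic background}\label{sec.back}

We use three known results. The first follows from the Fuglede--Putnam theorem and the polar decomposition.

\begin{proposition}\label{prp.FP}
Let $M$ and $N$ be normal and $MT=TN$. Then $T$ intertwines their spectral projections. In particular, $\Ker T$ reduces $N$. If $T$ is injective, then $N$ is unitarily equivalent to the restriction of $M$ to a reducing subspace.
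\end{proposition}

\begin{proposition}[Rosenblum \cite{Ros}]\label{prp.Ros}
If the spectra of $M$ and $N$ are disjoint, then the equation $MT-TN=F$ has a unique solution $T$. If $F\in\bS_1$, then $T\in\bS_1$.
\end{proposition}

The last result is needed only for Theorem~\ref{thm.trace}.

\begin{proposition}[Voiculescu {\cite[Section~2]{Voi}}]\label{prp.Voi}
Let $N$ be normal. Suppose that there are finite rank orthogonal projections $P_n\uparrow I$ with $\norm{P_nN-NP_n}_1\to0$. Then $N$ is the sum of a diagonal operator and a trace class operator.
\end{proposition}

\section{Restrictions on the multiplicity: proof of Theorem~\ref{thm.nec}}\label{sec.nec}

\subsection{Commutation relations}
Let $\Gamma$ be Hankel. Since $\Gamma S^n=S^{*n}\Gamma\to0$ strongly, $0$ belongs to its essential spectrum. Its kernel is $S$-invariant. This gives (C1) and (C2).

From $\Gamma S=S^*\Gamma$ we obtain
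\begin{equation}\label{comm}
(S+S^*)\Gamma-\Gamma(S+S^*)=(S-S^*)\Gamma+\Gamma(S-S^*)
=S\Gamma(I-SS^*)-(I-SS^*)\Gamma S^* .
\end{equation}
The right side has rank at most two and trace norm at most $2\norm\Gamma$. Given an invertible $U:H^2\to X$, we put
\[
Y=U(S-S^*)U^{-1}.
\]
This operator is injective, because a square summable sequence of period two is zero.

\begin{lemma}\label{lma.P}
Let $U\Gamma U^{-1}-N\in\bS_1$. Then $NY+YN\in\bS_1$, and there are operators $P_r$, $0<r<1$, such that:
\begin{enumerate}
\item $\norm{P_r}$ and $\norm{NP_r-P_rN}_1$ are bounded uniformly in $r$;
\item $P_r\to I$ strongly as $r\to1$;
\item $P_r=Z_rY+F_r$, where $Z_r$ is bounded and $F_r$ has rank at most one.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim follows from \eqref{comm}. For $-1<r<1$ let $S_r$ be the operator of multiplication by $b_r(z)=(z-r)/(1-rz)$. It is an isometry whose range has codimension one. The Taylor coefficients of $b_r$ are real, so $\Gamma S_r=S_r^*\Gamma$, and \eqref{comm} holds with $S_r$ in place of $S$. Therefore
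\[
P_r=\tfrac14U(S_{-r}+S_{-r}^*-S_r-S_r^*)U^{-1}
\]
satisfies (i). The operator $U^{-1}P_rU$ is the Toeplitz operator $T_{p_r}$ with symbol $p_r=\frac12\Re(b_{-r}-b_r)$. This symbol tends to $1$ boundedly a.e., which gives (ii). It is smooth and vanishes at $\pm1$, so $p_r=(z-\overline z)q_r$ with $q_r$ bounded. Since $T_{p_r}-T_{q_r}(S-S^*)=T_{\overline zq_r}(I-SS^*)$, we get (iii).
\end{proof}

\subsection{Proof of parts (i) and (ii)}
Let $U\Gamma U^{-1}=N$ and $Y_+=U(S+S^*)U^{-1}$. Put $u_1=Uz^0$ and $u_2=US\Gamma z^0$. Put also $v_j=\mathcal Lu_j$, where $\mathcal Lx=(U^*)^{-1}\overline{U^{-1}x}$. Then \eqref{comm} reads
\[
Y_+N-NY_+=YN+NY=F,\qquad F=\jap{\cdot,v_1}u_2-\jap{\cdot,v_2}u_1 .
\]
Let $n(\lambda)$ be the dimension of the span of $v_1(\lambda)$ and $v_2(\lambda)$. The subspace of all $f$ with $f(\lambda)\perp v_1(\lambda),v_2(\lambda)$ a.e.\ reduces $N$. On this subspace the injective operator $Y$ intertwines $N$ and $-N$. By Proposition~\ref{prp.FP},
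\[
\nu(\lambda)\le\nu(-\lambda)+n(\lambda)\quad\text{a.e.}
\]
This proves (i). For (ii) it suffices to show that $n\le1$ a.e.\ on every compact set $\Delta$ of zero length.

Let $f,g\in X$ satisfy $\norm{f(\lambda)},\norm{g(\lambda)}\le1$, and write $f_Q=E(Q)f$. Split $\Delta$ into finitely many Borel sets $Q$ with $\sum\diam Q<\eps$. Since $F$ is a commutator with $N$,
\[
\abs{\jap{Ff_Q,g_Q}}\le2\norm{Y_+}\,\mu(Q)\diam Q .
\]
Divide by $\mu(Q)$ and sum over the sets $Q$ of positive measure. If $\bbE$ denotes averaging over these sets, and inner products are taken in the fibres, we find
\[
\Bigl|\int_\Delta\bigl(\bbE\jap{f,v_1}\,\bbE\jap{u_2,g}-\bbE\jap{f,v_2}\,\bbE\jap{u_1,g}\bigr)d\mu\Bigr|\le2\eps\norm{Y_+}.
\]
As $\eps\to0$, we have $\bbE\to I$ strongly in $L^2(\Delta,\mu)$. Since $f$ and $g$ are arbitrary,
\[
\jap{\cdot,v_1(\lambda)}u_2(\lambda)=\jap{\cdot,v_2(\lambda)}u_1(\lambda)\quad\text{a.e.\ on }\Delta .
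\]
Hence $u_1=0$ a.e.\ on $\Delta'=\{\lambda\in\Delta:n(\lambda)=2\}$. Now $\Gamma^\top=\Gamma$ gives $\mathcal LN=N^*\mathcal L$. Composing $\mathcal L$ with a fibrewise conjugation and using Proposition~\ref{prp.FP}, we see that $\mathcal L$ commutes with $E(\Delta')$. Thus $v_1=0$ a.e.\ on $\Delta'$, and so $\mu(\Delta')=0$. \qed

\subsection{The diagonal part of an operator on a thick set}
Fix a compact set $\Lambda$ such that
\begin{equation}\label{omega}
\omega(t):=\sup_{z\in\bbC}\int_{\zeta\in\Lambda,\ \abs{z-\zeta}\le t}\frac{d\mu(\zeta)}{\abs{z-\zeta}}\to0,\qquad t\to0 .
\end{equation}
In particular, $\mu$ has no atoms in $\Lambda$. Let $X_\Lambda=E(\Lambda)X$, and let $\calQ_k$ be the family of half-open dyadic squares of side $2^{-k}$.

\begin{lemma}\label{lma.diag}
Let $M$ be $N$ or $-N$, with spectral measure $E_M$, and let $T$ be an operator with $\tau=\norm{MT-TN}_1<\infty$. Then the operators
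\[
T^{(k)}=\sum_{Q\in\calQ_k}E_M(Q)TE(Q)
\]
converge strongly on $X_\Lambda$ to an operator $T^{(\infty)}$ with $MT^{(\infty)}=T^{(\infty)}N$. Moreover, there is a function $w\ge0$ with $\int w^2d\mu=\tau$ such that, whenever $f\in X_\Lambda$ and $w(\zeta)\norm{f(\zeta)}\le L$ a.e.,
\begin{gather}
\norm{(T^{(k)}-T^{(\infty)})f}\le L\sqrt\tau\,\omega(2^{1-k}),\label{diag1}\\
\sum_{Q\in\calQ_k}\norm{Tf_Q}^2\to\norm{T^{(\infty)}f}^2,\qquad k\to\infty.\label{diag2}
\end{gather}
\end{lemma}

\begin{proof}
\emph{Step 1: an off-diagonal estimate.}
Write $MT-TN=\sum_n\jap{\cdot,v_n}u_n$ with $\sum\norm{u_n}^2=\sum\norm{v_n}^2=\tau$. Put
\[
w(\zeta)^2=\sum_n\norm{v_n(\zeta)}^2,\qquad
\rho=\sum_n\jap{E_M(\cdot)u_n,u_n},\qquad
V_\Delta(z)=\int_{\Lambda\cap\Delta}\frac{d\mu(\zeta)}{\abs{z-\zeta}} .
\]
The measure $\rho$ has mass $\tau$. Let $\Delta$ and $\Delta'$ be disjoint compact sets. By the uniqueness part of Proposition~\ref{prp.Ros},
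\[
E_M(\Delta')Tf_\Delta=\sum_n\varphi_n(M)E_M(\Delta')u_n,\qquad
\varphi_n(z)=\int_\Delta\frac{\jap{f(\zeta),v_n(\zeta)}}{z-\zeta}\,d\mu(\zeta).
\]
For $f$ as in the statement, Minkowski's inequality gives $\sum_n\abs{\varphi_n}^2\le L^2V_\Delta^2$. By the Cauchy--Schwarz inequality in each fibre,
\begin{equation}\label{offdiag}
\norm{E_M(\Delta')Tf_\Delta}^2\le L^2\int_{\Delta'}V_\Delta^2\,d\rho .
\end{equation}
By inner regularity this holds for all disjoint Borel sets $\Delta$, $\Delta'$.

\emph{Step 2: convergence.}
For $l>k$ we have the orthogonal sum
\[
(T^{(k)}-T^{(l)})f=\sum_{Q'\in\calQ_l}E_M(Q')Tf_{Q\setminus Q'},
\]
where $Q\in\calQ_k$ is the square containing $Q'$. By \eqref{offdiag}, its norm is at most $L\sqrt\tau\,\omega(2^{1-k})$. The vectors $f$ with $w\norm f$ bounded are dense in $X_\Lambda$, and $\norm{T^{(k)}}\le\norm T$. This proves the strong convergence and \eqref{diag1}. The intertwining relation follows from $\norm{MT^{(k)}-T^{(k)}N}\le2^{2-k}\norm T$.

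\emph{Step 3: proof of \eqref{diag2}.}
By \eqref{offdiag} with $\Delta=Q$ and $\Delta'=\bbC\setminus Q$,
\[
0\le\sum_{Q\in\calQ_k}\norm{Tf_Q}^2-\norm{T^{(k)}f}^2\le L^2\tau\,\sup_zV_\bbC(z)\,\sup_{z,\,Q\in\calQ_k}V_Q(z).
\]
The first supremum is finite. The second one is at most $\omega(t)+t^{-1}\max_Q\mu(\Lambda\cap Q)$ for every $t>0$, so it tends to zero as $k\to\infty$.
\end{proof}

\subsection{Proof of part (iii)}
The idea that an approximate unit with controlled commutators is incompatible with a large spectrum comes from Voiculescu's work \cite{Voi}. Our $P_r$ are not compact, but they behave like compact operators on the asymmetric part of $N$.

Assume that $U\Gamma U^{-1}-N\in\bS_1$ and that (iii) fails. After a reflection, if necessary, we find a set of positive measure and finite energy on which $\nu(\lambda)>\nu(-\lambda)$. By Egorov's theorem it contains a compact set $\Lambda$ of positive measure for which \eqref{omega} holds with the supremum taken over $z\in\Lambda$. If $z\in\bbC$ and $z'$ is a nearest point of $\Lambda$, then $\abs{z'-\zeta}\le2\abs{z-\zeta}$ for all $\zeta\in\Lambda$. So \eqref{omega} holds as stated.

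Apply Lemma~\ref{lma.diag} with $T=Y$ and $M=-N$. By Proposition~\ref{prp.FP} and the choice of $\Lambda$, the kernel of $Y^{(\infty)}$ in $X_\Lambda$ is non-trivial and reduces $N$. Choose $f\ne0$ in this kernel with $\norm{f(\zeta)}\le1$ and $w\norm f$ bounded. For any Borel set $\Delta$ and $g=f_\Delta$, \eqref{diag2} gives $\sum_{Q\in\calQ_k}\norm{Yg_Q}^2\to0$. Also, for any $v\in X$,
\[
\sum_{Q\in\calQ_k}\abs{\jap{g_Q,v}}^2\le\norm v^2\max_{Q\in\calQ_k}\norm{g_Q}^2\to0 .
\]
By Lemma~\ref{lma.P}(iii) we conclude that $\sum_{Q\in\calQ_k}\norm{P_rg_Q}^2\to0$ for every fixed $r$.

Now apply Lemma~\ref{lma.diag} with $T=P_r$ and $M=N$. We have just seen that $P_r^{(\infty)}f_\Delta=0$ for all $\Delta$. Let $w_r$ be the corresponding function, and let $C$ bound both norms in Lemma~\ref{lma.P}(i). For $\Delta=\{w_r\le L\}$ we have $\norm{f-f_\Delta}\le\sqrt C/L$. So \eqref{diag1} yields
\[
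\norm{P_r^{(k)}f}\le L\sqrt C\,\omega(2^{1-k})+C^{3/2}/L .
\]
The right side does not depend on $r$. For fixed $k$, the left side tends to $\norm f$ as $r\to1$. Letting $k\to\infty$ and then $L\to\infty$, we get $f=0$, a contradiction. The proof of Theorem~\ref{thm.nec} is complete. \qed

\section{Reduction to resolvent estimates}\label{sec.sys}

\subsection{Regular systems}
In Sections~\ref{sec.sys}--\ref{sec.suff} we identify $H^2$ with the Hardy space of the half-plane $\bbC_+=\{\Re s>0\}$, that is, with the Laplace transforms of functions in $L^2(0,\infty)$. The shift $S$ is multiplication by $(s-1)/(s+1)$, and the conjugation is $h(s)\mapsto\overline{h(\overline s)}$. For $k_w(s)=1/(s+w)$, $w\in\bbC_+$, we have $(h,k_w)=h(w)$. For any function $h$ on $\bbC_+$ we write
\[
\norm h_2^2=\sup_{t>0}\frac1{2\pi}\int_\bbR\abs{h(t+i\xi)}^2d\xi .
\]

A \emph{system} consists of a Hilbert space $X$ with a conjugation, a Banach space $D$ continuously embedded in $X$, a vector $c\in D$ and an operator $A$ in $X$ such that
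\begin{equation}\label{lyap}
A+A^\top=-c\otimes c .
\end{equation}
Put $\abs x_-=\sup\{\abs{(x,f)}:\norm f_D\le1\}$ and $R(s)=(s-A)^{-1}$. We call the system \emph{regular with constant $C$} if $\norm c_D\le C$, the spectrum of $A$ does not meet $\bbC_+\cup\{0\}$, and
\begin{equation}\label{reg}
\sup_{s\in\bbC_+}\abs{R(s)f}_-\le C\norm f_D,\qquad
\bigl\|\,\abs{R(\cdot)x}_-\bigr\|_2\le C\norm x
\end{equation}
for all $f\in D$ and $x\in X$. For a regular system we define
\[
(\calO x)(s)=(R(s)x,c),\qquad \theta(s)=1-(R(s)c,c),\qquad W(x,h)=\calO x+\theta h .
\]
Then $\theta\in H^\infty$, and the operators $\calO:X\to H^2$ and $W:X\oplus H^2\to H^2$ are bounded.

\begin{lemma}\label{lma.sys}
For a regular system, $WW^\top=I$ and $\theta(0)=\pm1$. If $N$ is an operator in $X$ with $AN=NA^\top$, then $\calO N\calO^\top$ is a Hankel operator.
\end{lemma}

\begin{proof}
By \eqref{lyap}, $s+w=(s-A)+(w-A^\top)-c\otimes c$. Multiply by $R(s)$ on the left and by $R(w)^\top$ on the right. Since $\calO^\top k_w=R(w)^\top c$, we obtain
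\begin{equation}\label{kernel}
(s+w)(\calO^\top k_s,\calO^\top k_w)=(s+w)(R(s)R(w)^\top c,c)=1-\theta(s)\theta(w).
\end{equation}
This says that $(W^\top k_s,W^\top k_w)=(k_s,k_w)$, and so $WW^\top=I$. Letting $s,w\to0$ gives $\theta(0)^2=1$.

Next, $(S^*h)(s)=((s+1)h(s)-2h(1))/(s-1)$. By the resolvent identity, $S^*\calO=\calO\Sigma$ with $\Sigma=(A-I)^{-1}(A+I)$. Transposing, we get $\calO^\top S=\Sigma^\top\calO^\top$. It remains to note that $AN=NA^\top$ implies $\Sigma N=N\Sigma^\top$.
\end{proof}

We call a system \emph{good} if it is regular and $W$ is injective. By Lemma~\ref{lma.sys}, $W$ is then invertible and $W^{-1}=W^\top$. Hence
\begin{equation}\label{good}
\calO^\top\calO=I,\qquad\norm{W^{-1}}=\norm W .
\end{equation}

\subsection{Small perturbations}
The following is a version of Kato's smoothness argument \cite{Kato}.

\begin{lemma}\label{lma.pert}
Let a system be regular with constant $C$. Let $K=-K^\top$ satisfy $\norm{Kx}_D\le\kappa\abs x_-$ for all $x$, where $2C\kappa\le1$. Then the system obtained by replacing $A$ with $A+K$ is regular with constant $2C$. Its operator $W'$ satisfies $\norm{W'-W}\le C'\kappa$, where $C'$ depends only on $C$.
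\end{lemma}

\begin{proof}
For $s\in\bbC_+\cup\{0\}$ the operator $KR(s)$ maps $X$ boundedly into $D$ and has norm at most $1/2$ in $D$. So the Neumann series shows that $s-A-K=(I-KR(s))(s-A)$ is invertible in $X$. Its inverse $R'$ satisfies $R'x=Rx+RKR'x$. Therefore
\[
\abs{R'(s)x}_-\le2\abs{R(s)x}_-,\qquad \abs{R'(s)x-R(s)x}_-\le2C\kappa\abs{R(s)x}_- ,
\]
and all the claims follow.
\end{proof}

\section{The model for a small piece of the spectrum}\label{sec.cell}

\subsection{Cells}
Let $\fC\subset[1,2]$ be the Cantor set obtained by repeatedly removing the middle fifth of each interval. Its dimension is $\beta=\log2/\log(5/2)>3/4$. We put $a=\beta/2$; what matters is that
\[
a+\beta>1 .
\]

A \emph{cell} is given by an even probability measure $\sigma$ on $[-2,2]$, a Banach algebra $D$ of even functions on $\supp\sigma$, and a function $\lambda\in D$. There are two kinds.
\begin{itemize}
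\item In an \emph{atomic cell}, $\sigma$ has finite support and $D$ consists of the constants.
\item In a \emph{continuous cell}, $\supp\sigma\subset\fC\cup(-\fC)$ and $\sigma(I)\le8\abs I^\beta$ for all intervals $I$. The algebra $D$ consists of the even functions that are H\"older continuous of order $a$. Its norm is the sum of the supremum and the H\"older constant.
\end{itemize}
We mark a non-zero value $\lambda_0$ of $\lambda$, called the \emph{centre}, and we call $\eta=\norm{\lambda/\lambda_0-1}_D$ the \emph{oscillation} of the cell. We always assume that $\eta\le1/2$.

Let $X=L^2(\sigma)$, with the conjugation $f(x)\mapsto\overline{f(-x)}$, and set
\[
(Nf)(x)=\lambda(x)f(-x),\qquad (Jf)(x)=ixf(x).
\]
Then $N^\top=N$, $J^\top=-J$ and $JN=-NJ$. The operator $N$ acts as $\lambda$ on even functions and as $-\lambda$ on odd ones. In an atomic cell with $n$ atoms, it has the eigenvalues $\lambda_0$ and $-\lambda_0$ with multiplicities $\lceil n/2\rceil$ and $\lfloor n/2\rfloor$. We call the cell \emph{odd} if it is atomic and $n$ is odd. This is the only case in which $\Ker J\ne\{0\}$.

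\begin{lemma}\label{lma.peano}
Let $m$ be a probability measure without atoms, supported in a closed square of side $r$ at distance $d$ from the origin. Let $M$ be multiplication by $z$ in $L^2(m)$. If $r/d$ is small enough, there is a continuous cell with oscillation at most $Cr/d$ such that $\lambda$ takes values in $\supp m$ and $N$ is unitarily equivalent to $M\oplus(-M)$. The constant $C$ is absolute.
\end{lemma}

\begin{proof}
Let $\pi$ be a Peano curve mapping $[0,1]$ onto the square, with $\abs{\pi(t)-\pi(t')}\le Cr\abs{t-t'}^{1/2}$. The Borel section $z\mapsto\min\pi^{-1}(z)$ transports $m$ to a measure $m_1$ without atoms. The function $\psi(t)=\frac12(t+m_1([0,t]))$ is a homeomorphism of $[0,1]$ whose inverse has Lipschitz constant at most $2$. It transports $m_1$ to a measure $m_2$ with density at most $2$.

The Cantor function $\varphi:\fC\to[0,1]$ is onto and satisfies $\abs{\varphi(x)-\varphi(y)}\le4\abs{x-y}^\beta$. Transport $m_2$ to a measure $\sigma_+$ on $\fC$ by the section $t\mapsto\min\varphi^{-1}(t)$. Then $\sigma_+(I)\le8\abs I^\beta$.

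The function $\lambda=\pi\circ\psi^{-1}\circ\varphi$ is H\"older continuous of order $a$ with constant $Cr$. It is injective on a set of full $\sigma_+$-measure and transports $\sigma_+$ to $m$. Hence it maps $\supp\sigma_+$ into $\supp m$, and multiplication by $\lambda$ in $L^2(\sigma_+)$ is unitarily equivalent to $M$. Extend $\lambda$ and $\sigma_+/2$ evenly.
\end{proof}

\subsection{The system associated with a cell}
For $c\in D$ let $B_c$ be the integral operator in $X$ with the kernel
\begin{equation}\label{Bc}
B_c(x,y)=\frac{\lambda(x)\,c(x)\,c(y)}{\lambda(x)+\lambda(y)} .
\end{equation}
It vanishes on odd functions, and its range consists of even functions. We have $B_c+B_c^\top=c\otimes c$, and the kernel of $B_cN$ is symmetric. So $A=J-B_c$ satisfies
\begin{equation}\label{alg}
A+A^\top=-c\otimes c,\qquad AN=NA^\top .
\end{equation}
For real $\lambda$, generators of this kind are used in \cite{MPT}. The \emph{system of a cell} is the one with $c=\1$, the function identically equal to one.

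Note that if the kernel of an operator $K$ has norm $\kappa$ in the projective tensor product $D\widehat\otimes D$, then $\norm{Kx}_D\le\kappa\abs x_-$. This tensor product is a Banach algebra.

\begin{lemma}\label{lma.cell}
There are absolute constants $\eta_0>0$ and $C_0$ with the following property. The system of any cell with oscillation $\eta\le\eta_0$ is good and is regular with constant $C_0$. Moreover,
\[
\norm W\le1+C_0\eta,\qquad \abs{\theta(s)}\le9/10\quad\text{for }1\le s\le2 .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: Clark's model.}
Consider first $A_\circ=J-\frac12\1\otimes\1$, with $c=\1$. We have $A_\circ+A_\circ^*=-\jap{\cdot,\1}\1$. Hence $A_\circ$ has no spectrum in $\bbC_+$, and $\int_0^\infty\abs{\jap{e^{tA_\circ}g,\1}}^2dt\le\norm g^2$; that is, $\norm{\calO_\circ}\le1$. Put
\[
\calG_g(s)=\int\frac{g(x)\,d\sigma(x)}{s-ix}.
\]
Then $\Re\calG_\1>0$ in $\bbC_+$, and for $y=R_\circ(s)g$ we find
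\begin{equation}\label{clark}
y(x)=\frac{g(x)-\frac12(y,\1)}{s-ix},\qquad
(y,\1)=\frac{2\calG_g(s)}{2+\calG_\1(s)},\qquad
\theta_\circ=\frac{2-\calG_\1}{2+\calG_\1}.
\end{equation}
If $0\notin\supp\sigma$, then $\calG_\1(0)=0$, and these formulas show that $A_\circ$ is invertible. Otherwise $X$ is finite-dimensional. In that case $A_\circ y=0$ gives first $\jap{y,\1}=0$, then $Jy=0$, and finally $y=0$.

\emph{Step 2: regularity.}
For an atomic cell, \eqref{reg} follows from $\norm{\calO_\circ}\le1$ and $\abs{\theta_\circ}\le1$. For a continuous cell, put
\[
k(u)=\min(\abs u^{a-1},\abs u^{-1}),\qquad (\calK g)(\xi)=\int k(x-\xi)\abs{g(x)}\,d\sigma(x).
\]
Since $a+\beta>1$, we have $\calK\1\le C$. Also $\norm{\calK g}_{L^2(\bbR)}\le C\norm g$. Indeed, the Schur test applies to the part of $k$ on $\abs u\le1$, and Minkowski's inequality applies to the rest, which belongs to $L^2(\bbR)$.

Let $s=t+i\xi\in\bbC_+$, and let $x_\xi$ be a point of $\supp\sigma$ nearest to $\xi$. For $f\in D$ and $x\in\supp\sigma$ we have $\abs{f(x)-f(x_\xi)}\le2\norm f_D\min(\abs{x-\xi}^a,1)$. Therefore
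\begin{equation}\label{holder}
\abs{\calG_{fg}(s)}\le\norm f_D\bigl(\abs{\calG_g(s)}+2(\calK g)(\xi)\bigr).
\end{equation}
Using \eqref{holder} with $g-\frac12(y,\1)$ in place of $g$, we obtain from \eqref{clark}
\[
\abs{R_\circ(s)g}_-\le C\abs{(\calO_\circ g)(s)}+2(\calK g)(\xi).
\]
This gives the second estimate in \eqref{reg}. Using \eqref{holder} with $g=\1$, we get $\abs{\calG_f}\le\norm f_D(\abs{\calG_\1}+C)$. So $\abs{\calO_\circ f}\le C\norm f_D$, and the first estimate in \eqref{reg} follows too. All the constants are absolute.

\emph{Step 3: $W_\circ$ is unitary.}
This is Clark's theorem \cite{Clark}; here is a short argument. The set $\supp\sigma$ is closed and Lebesgue null, and $\calG_\1(i\xi)$ is purely imaginary outside it. So $\theta_\circ$ is inner. The operator $W_\circ$ commutes with the conjugations, so $W_\circ W_\circ^*=I$ by Lemma~\ref{lma.sys}. Thus $\calO_\circ$ is a partial isometry onto $H^2\ominus\theta_\circ H^2$. It is injective, because $\calG_g=0$ in $\bbC_+$ forces all moments of $g\,d\sigma$ to vanish.

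For $1\le s\le2$ we have $\calG_\1(s)=\int s(s^2+x^2)^{-1}d\sigma(x)\in[1/5,1]$, and so $\abs{\theta_\circ(s)}\le9/11$.

\emph{Step 4: perturbation.}
Let $u=\lambda/\lambda_0-1$. The operator $A-A_\circ$ has the antisymmetric kernel
\[
\frac{u(y)-u(x)}{2(2+u(x)+u(y))},
\]
whose norm in $D\widehat\otimes D$ is at most $\eta$. It remains to apply Lemma~\ref{lma.pert}.
\end{proof}

\section{Joining the cells}\label{sec.join}

\subsection{Assemblies}
Consider finitely many cells, and let $\Lambda$ be the union of the ranges of their functions $\lambda$. We call the cells \emph{compatible} if $\Lambda\cap(-\Lambda)=\varnothing$. In this case let $X$, $D$ and $N$ be the direct sums of the corresponding objects, with the maximum norm on $D$. Let $J$ be the direct sum of positive multiples of their operators $J$. We regard elements of $X$ as functions on the disjoint union of the supports.

For any $c\in D$, define $B_c$ by \eqref{Bc} and put $A=J-B_c$. The relations \eqref{alg} still hold. We call the resulting system an \emph{assembly}. The empty assembly, with $X=\{0\}$ and $\theta=1$, is allowed.

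The kernel \eqref{Bc} belongs to $D\widehat\otimes D$. Indeed, $z/(z+\zeta)$ agrees on $\Lambda\times\Lambda$ with a smooth periodic function on $\bbR^4$. Its Fourier coefficients decay rapidly, while the $D$-norms of the exponentials composed with $\lambda$ grow at most linearly.

Given a regular assembly, define the analytic function
\[
\gamma(z)=1+\Bigl(A^{-1}\frac{\lambda c}{\lambda+z},\,c\Bigr),\qquad z\notin-\Lambda .
\]

\begin{lemma}\label{lma.gamma}
If $\gamma(z)=0$, then $z$ is the centre of an odd cell of the assembly.
\end{lemma}

\begin{proof}
Let $y=A^{-1}(\lambda c/(\lambda+z))$, so that $(y,c)=-1$. By \eqref{alg}, $AN+NA=-Nc\otimes c$. Hence
\[
ANy+NAy=Nc=(N+z)Ay .
\]
As $A$ is invertible, $Ny=zy$. Since $z\notin-\Lambda$, the function $y$ is even. Then $Jy$ is odd, while $Jy=Ay+B_cy$ is even. So $y$ is an eigenvector of $N$ lying in $\Ker J$, and the claim follows.
\end{proof}

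In the next two lemmas the index $1$ refers to a fixed good assembly, and the index $2$ to the system of a further cell with oscillation at most $\eta_0$. Thus $c_2=\1$. We assume that all the cells together are compatible, and we construct a good assembly in $X=X_1\oplus X_2$.

\subsection{Attaching a cell at low frequency}
The important feature of the next lemma is that the bound for $\norm W$ involves a maximum and not a product.

\begin{lemma}\label{lma.low}
Suppose that no value of $\lambda_2$ is the centre of an odd cell of the given assembly. Put $d=1/\gamma_1(\lambda_2)\in D_2$. For small $\delta>0$, the assembly with
\[
J=J_1\oplus\delta J_2,\qquad c=(c_1,\sqrt\delta\,d)
\]
is good. As $\delta\to0$, we have
\[
\norm W\le\max(\norm{W_1},\norm{W_2})+o(1),\qquad
\norm{\calO|_{X_1}-\calO_1}\to0,\qquad
\sup_{1\le s\le2}\abs{\theta(s)-\theta_1(s)}\to0 .
\]
\end{lemma}

\begin{proof}
The function $d$ is well defined by Lemma~\ref{lma.gamma}. The constants below may depend on the two given systems, but not on $\delta$.

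\emph{Step 1: algebraic identities.}
We have
\[
A=\begin{pmatrix}A_1&\sqrt\delta\,F\\ \sqrt\delta\,G&\delta(J_2-B_d)\end{pmatrix},\qquad
F(x,y)=-\frac{\lambda_1(x)c_1(x)d(y)}{\lambda_1(x)+\lambda_2(y)},\qquad
G=-F^\top-d\otimes c_1 .
\]
Here $\norm{Fx}_{D_1}\le C\abs x_-$ and $\norm{Gx}_{D_2}\le C\abs x_-$. Let $R_0=R_1(0)=-A_1^{-1}$. We claim that
\begin{equation}\label{three}
d+F^\top R_0^\top c_1=c_2,\qquad
d+GR_0c_1=\theta_1(0)c_2,\qquad
J_2-B_d+GR_0F=A_2 .
\end{equation}
The left side of the first identity equals $d\gamma_1(\lambda_2)=\1$.

Applying \eqref{lyap} to the vector $R_0c_1$, we get $A_1^\top R_0c_1=\theta_1(0)c_1$. This means that $R_0c_1=-\theta_1(0)R_0^\top c_1$. Therefore
\[
d+GR_0c_1=\theta_1(0)d-F^\top R_0c_1=\theta_1(0)(d+F^\top R_0^\top c_1),
\]
which is the second identity.

For the third one, denote its left side by $A'$, and take $\delta=1$ for the moment. Let $Lx=(R_0Fx,x)$ for $x\in X_2$. Then $L^\top AL=A'$ and $L^\top c=c_2$, and so $A'+A'^\top=-c_2\otimes c_2$. Next, $A'N_2$ is the Schur complement of the block $A_1N_1$ in the operator $AN=(AN)^\top$. Hence $A'N_2=N_2A'^\top$. Thus $A'$ and $A_2$ both satisfy \eqref{alg}, and their difference anticommutes with $N_2$. This difference vanishes on odd functions and has even range. On even functions $N_2$ and $-N_2$ have disjoint spectra, so $A'=A_2$ by Proposition~\ref{prp.Ros}.

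\emph{Step 2: the resolvent.}
For $s\in\bbC_+\cup\{0\}$ put $p=\min(1,\abs s)$ and $q=\min(1,\delta/\abs s)$, so that $pq\le\delta$. Since $A_1$ is invertible and $A_2$ is bounded, \eqref{reg} gives
\begin{equation}\label{pq}
\abs{(R_1(s)-R_0)f}_-\le Cp\norm f_{D_1},\qquad
\abs{R_2(s/\delta)f}_-\le Cq\norm f_{D_2}.
\end{equation}
Consider the equation $(s-A)y=x$, and set $v=\sqrt\delta\,y_2$. By \eqref{three}, it is equivalent to
\[
y_1=R_1(s)(x_1+Fv),\qquad
(s/\delta-A_2-K_s)v=\delta^{-1/2}x_2+GR_1(s)x_1,
\]
where $K_s=G(R_1(s)-R_0)F$. By \eqref{pq}, $K_sR_2(s/\delta)$ has norm at most $C\delta$ in $D_2$. As in Lemma~\ref{lma.pert}, it follows that $s-A$ is invertible for small $\delta$, and that
\[
\abs{v-v_0}_-\le C\delta\abs{v_0}_-,\qquad
v_0:=R_2(s/\delta)\bigl(\delta^{-1/2}x_2+GR_1(s)x_1\bigr).
\]
Put $g_1(s)=\abs{R_1(s)x_1}_-$ and $g_2(s)=\delta^{-1/2}\abs{R_2(s/\delta)x_2}_-$. Then $\abs{v_0}_-\le g_2+Cqg_1$, and so $\abs{y_1}_-+\abs v_-\le C(g_1+g_2)$. Hence the new assembly is regular, with a constant that depends on $\delta$.

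\emph{Step 3: asymptotics of $\calO$ and $\theta$.}
By the first identity in \eqref{three},
\begin{equation}\label{output}
(y,c)=(R_1(s)x_1,c_1)+(v,c_2)+((R_1(s)-R_0)Fv,c_1).
\end{equation}
Put $(\calO_2^\delta x_2)(s)=\delta^{-1/2}(\calO_2x_2)(s/\delta)$ and $\theta_2^\delta(s)=\theta_2(s/\delta)$. Then \eqref{output} yields
\[
\abs{\calO x-\calO_1x_1-\calO_2^\delta x_2}\le C\bigl(qg_1+(p+\delta)g_2\bigr).
\]
We have $\norm{g_j}_2\le C\norm{x_j}$. Also, for suitable fixed $s_0,C_1>0$,
\begin{equation}\label{local}
g_1(s)\le C\norm{x_1}\ \text{ for }\abs s\le s_0,\qquad
g_2(s)\le C\sqrt\delta\,\abs s^{-1}\norm{x_2}\ \text{ for }\abs s\ge C_1\delta .
\end{equation}
Outside these two regions we have $q\le C\delta$ and $p\le C\delta$ respectively. Since $\norm q_2\le C\sqrt\delta$ and $\norm{p/s}_2\le C$, we conclude that
\begin{equation}\label{Oasy}
\norm{\calO x-\calO_1x_1-\calO_2^\delta x_2}\le C\sqrt\delta\,\norm x .
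\end{equation}
Now take $x=c$. By \eqref{three} and \eqref{pq}, we have $\abs{v_0-\theta_1(0)R_2(s/\delta)c_2}_-\le C\delta$ and $\abs{v_0}_-\le Cq$. So \eqref{output} gives, uniformly in $\bbC_+$,
\begin{equation}\label{thasy}
\theta=\theta_1+\theta_1(0)(\theta_2^\delta-1)+O(\delta).
\end{equation}
Since $\abs{\theta_2^\delta-1}\le Cq$, the last two claims of the lemma follow.

\emph{Step 4: the norm of $W$.}
Let $\ell(s)=\sqrt\delta/(s+\sqrt\delta)$. On the imaginary axis $\abs\ell^2+\abs{1-\ell}^2=1$, and so
\begin{equation}\label{split}
\norm h^2=\norm{\ell h}^2+\norm{(1-\ell)h}^2,\qquad h\in H^2 .
\end{equation}
We have $\abs\ell\le\min(1,\sqrt\delta/\abs s)$ and $\abs{1-\ell}\le\min(1,\abs s/\sqrt\delta)$. By \eqref{local}, the operators $\ell\calO_1$ and $(1-\ell)\calO_2^\delta$ have norm $O(\delta^{1/4})$. By \eqref{pq}, the functions $\ell(\theta_1-\theta_1(0))$ and $(1-\ell)(\theta_2^\delta-1)$ are uniformly $O(\sqrt\delta)$. Thus for a unit vector $(x,h)$, \eqref{Oasy} and \eqref{thasy} give
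\begin{align*}
(1-\ell)W(x,h)&=\calO_1x_1+\theta_1(1-\ell)h+O(\delta^{1/4}),\\
\ell\,W(x,h)&=\calO_2^\delta x_2+\theta_2^\delta\,\theta_1(0)\ell h+O(\delta^{1/4}).
\end{align*}
The first main term is $W_1(x_1,(1-\ell)h)$. The second is the image of $(x_2,\pm\ell h)$ under an operator that differs from $W_2$ by unitary dilations of $H^2$. Let $M=\max(\norm{W_1},\norm{W_2})$. Using \eqref{good}, and \eqref{split} for both $h$ and $W(x,h)$, we obtain
\[
M^{-1}-C\delta^{1/4}\le\norm{W(x,h)}\le M+C\delta^{1/4}.
\]
So the assembly is good, and the proof is complete.
\end{proof}

\subsection{Attaching a cell close to the origin}

\begin{lemma}\label{lma.cascade}
If the centre $\lambda_0$ of the new cell is small enough, then the assembly with $J=J_1\oplus J_2$ and $c=(c_1,c_2)$ is good, and
\[
\norm{W-W_1(I_{X_1}\oplus W_2)}\le C\abs{\lambda_0}.
\]
In particular, $\norm{\calO|_{X_1}-\calO_1}$ and $\norm{\theta-\theta_1\theta_2}_\infty$ are at most $C\abs{\lambda_0}$. The constant $C$ and the required smallness depend only on the given assembly.
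\end{lemma}

\begin{proof}
We have $A=A'+K$, where
\[
A'=\begin{pmatrix}A_1&-c_1\otimes c_2\\0&A_2\end{pmatrix},\qquad
K=\begin{pmatrix}0&Z\\-Z^\top&0\end{pmatrix},\qquad
Z(x,y)=\frac{\lambda_2(y)\,c_1(x)}{\lambda_1(x)+\lambda_2(y)} .
\]
The solution of $(s-A')y=x$ is $y_2=R_2(s)x_2$, $y_1=R_1(s)(x_1-(y_2,c_2)c_1)$. So $A'$ and $c$ form a regular system. By Lemma~\ref{lma.cell}, its constant depends only on the given assembly. For this system $\calO'x=\calO_1x_1+\theta_1\calO_2x_2$ and $\theta'=\theta_1\theta_2$. In other words, $W'=W_1(I\oplus W_2)$.

Since $\norm{\lambda_2}_{D_2}\le2\abs{\lambda_0}$, expansion in powers of $\lambda_2(y)/\lambda_1(x)$ shows that $Z$ has norm at most $C\abs{\lambda_0}$ in $D_1\widehat\otimes D_2$. Now apply Lemma~\ref{lma.pert}. The norm of $W'^{-1}$ is bounded independently of the cell, so $W$ is invertible.
\end{proof}

\section{Constructing the Hankel operator: proof of Theorem~\ref{thm.suff}}\label{sec.suff}

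We may assume that $0<\norm N\le1$ and $\eps<1$. Let $N'$ be the restriction of $N$ to $X'=(\Ker N)^\perp$. Fix $0<\eta\le\eta_0$ with $C_0\eta<\eps$.

\subsection{Decomposition into cells}
Let $\mathcal A=-\mathcal A$ be the set of non-zero atoms of $\mu$. From each pair $\{\lambda,-\lambda\}\subset\mathcal A$ choose one point $\lambda$ with $\nu(\lambda)\ge\nu(-\lambda)$. If $\nu(\lambda)$ is finite, take one atomic cell with centre $\lambda$ and $\nu(\lambda)+\nu(-\lambda)$ atoms. Otherwise take infinitely many atomic cells with centre $\lambda$ and two atoms each. By (C3), these cells represent the pure point part of $N'$.

Let $\Pi$ be the union of the open right half-plane and the positive imaginary axis. By (C3), the continuous part of $N'$ is unitarily equivalent to $M\oplus(-M)$, where the spectral measure of $M$ is carried by $\Pi\setminus\mathcal A$. By inner regularity, $M$ is a countable direct sum of operators of multiplication by $z$ in spaces $L^2(m_j)$. Here each $m_j$ is a probability measure without atoms whose support is a compact subset of $\Pi\setminus\mathcal A$. We can subdivide so that each support lies in a square of side $r$ at distance $d$ from the origin, with $r/d^2$ as small as we wish. We then apply Lemma~\ref{lma.peano}.

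In this way $N'$ becomes the direct sum of the operators of a finite or countable family of cells with the following properties:
\begin{itemize}
\item every finite subfamily is compatible;
\item the centre of an odd cell is not a value of $\lambda$ in any other cell;
\item a cell with centre $\lambda_0$ has oscillation at most $\eta\abs{\lambda_0}$.
\end{itemize}

\subsection{The induction}
Starting from the empty assembly, we attach one cell at a time. Let $X_n\subset X'$, $\calO_n$, $\theta_n$ and $W_n$ refer to the assembly obtained after $n$ steps. We keep all the assemblies good, and we require that
\begin{equation}\label{ind}
\norm{W_n}<1+\eps,\qquad\norm{\calO_n|_{X_{n-1}}-\calO_{n-1}}\le2^{-n}.
\end{equation}
There are two kinds of steps.

In a step of the \emph{first kind} we attach the first unused cell by Lemma~\ref{lma.low}. We take $\delta$ so small that \eqref{ind} holds and
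\begin{equation}\label{kind1}
\abs{\theta_n(s)-\theta_{n-1}(s)}\le2^{-n-1},\qquad1\le s\le2 .
\end{equation}
This is possible because the operator $W$ of every cell has norm less than $1+\eps$.

In a step of the \emph{second kind} we attach an unused cell by Lemma~\ref{lma.cascade}. The operator $W$ of a cell with centre $\lambda_0$ has norm at most $1+C_0\eta\abs{\lambda_0}$. So if $\lambda_0$ is small enough, then \eqref{ind} holds and
\begin{equation}\label{kind2}
\abs{\theta_n(s)}\le\tfrac9{10}\abs{\theta_{n-1}(s)}+2^{-n},\qquad1\le s\le2 .
\end{equation}

If $\Ker N\ne\{0\}$, we use only steps of the first kind; if the cells run out, we keep the last assembly from then on. If $\Ker N=\{0\}$, then by (C1) the centres of the cells accumulate at zero. So a step of the second kind is always possible, and we alternate the two kinds. In both cases every cell is used.

\subsection{Passing to the limit}
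Let $P_n$ be the orthogonal projection of $X'$ onto $X_n$, and extend $\calO_n$ by zero to $X'$. By \eqref{ind}, there is an operator $\calO:X'\to H^2$ with $\norm\calO\le1+\eps$ and $\norm{\calO_n-\calO P_n}\to0$. Hence $\calO_n\to\calO$ and $\calO_n^\top\to\calO^\top$ strongly. By \eqref{good} we have $\calO^\top\calO=I$. By Lemma~\ref{lma.sys} and \eqref{alg}, the operator
\[
\Gamma=\calO N'\calO^\top
\]
is a strong limit of Hankel operators, and so it is Hankel. Its kernel is $\Ker\calO^\top$. The map
\[
V:X'\oplus\Ker\Gamma\to H^2,\qquad V(x,h)=\calO x+h,
\]
is invertible, and $\Gamma V=V(N'\oplus0)$.

Let us estimate $V$. The operator $\calO'=(\calO^\top)^*$ has norm at most $1+\eps$, and $\jap{\calO x,\calO'x}=\norm x^2$. Hence $\norm{\calO x}\ge\norm x/(1+\eps)$ and $\norm{\calO-\calO'}^2\le2(1+\eps)^2-2$. For $h\in\Ker\Gamma$ we have $\jap{\calO x,h}=\jap{(\calO-\calO')x,h}$. It follows that $\norm V\norm{V^{-1}}=1+O(\sqrt\eps)$ as $\eps\to0$.

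\subsection{Identifying the kernel}
The kernel of $\Gamma$ is trivial if and only if $\calO\calO^\top=I$. By \eqref{kernel},
\begin{equation}\label{defect}
((I-\calO\calO^\top)k_s,k_w)=\lim_{n\to\infty}\frac{\theta_n(s)\theta_n(w)}{s+w}.
\end{equation}

Suppose that $\Ker N\ne\{0\}$. Then \eqref{kind1} gives $\abs{\theta_n(1)}\ge1/2$ for all $n$, and so $\Ker\Gamma\ne\{0\}$. Being the kernel of a Hankel operator, it is infinite-dimensional. So is $\Ker N$, by (C2).

Suppose that $\Ker N=\{0\}$. Then \eqref{kind1} and \eqref{kind2} give $\theta_n\to0$ on $[1,2]$. The functions $k_s$ with $1\le s\le2$ span a dense subspace of $H^2$, so \eqref{defect} shows that $\Ker\Gamma=\{0\}$.

In both cases we can identify $\Ker\Gamma$ with $\Ker N$ by a unitary map and take $U=V^{-1}$. Since $\eps$ is arbitrary, the proof of Theorem~\ref{thm.suff}, and with it that of Theorem~\ref{thm.main}, is complete. \qed

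\section{Spectrum of dimension at most one}\label{sec.trace}

\subsection{Proof of Theorem~\ref{thm.trace}}
The ``only if'' part follows from Theorem~\ref{thm.nec}(iii) and the fact that $0$ lies in the essential spectrum of every Hankel operator.

For the ``if'' part, we may enlarge $Z$ so that $Z=-Z$. Let $N_Z$ be the restriction of $N$ to $E(Z)X$. It is a countable direct sum of operators of multiplication by $z$ in $L^2$ spaces over compact sets of zero length. Split one such set into finitely many Borel sets $Q$, and let $\bbE$ be the projection onto functions that are constant on each $Q$. The commutator of $\bbE$ with $z$ has trace norm at most $2\sum\diam Q$. Every such partition has refinements for which this sum is arbitrarily small. So Proposition~\ref{prp.Voi} applies, and a trace class perturbation makes $N_Z$ diagonal.

A further trace class perturbation makes the diagonal entries distinct and non-zero. The resulting operator $N+K$ is normal and injective, and it satisfies (C3). It is not invertible, because the essential spectrum has not changed. It remains to apply Theorem~\ref{thm.suff}. \qed

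\subsection{A counterexample}
Our last result shows that the self-adjoint theorem of \cite{MPT} does not extend to the plane even for simple spectrum on straight segments.

\begin{proposition}\label{prp.example}
Let $I_j=[1,2]+i/j$ for $j\ge1$, and let $N_j$ be multiplication by $z$ in $L^2(I_j)$. The operator $N=0_{\ell^2}\oplus\bigoplus_jN_j$ satisfies all the conclusions of Theorem~\ref{thm.nec}, with $\alpha\le1$. However, no trace class perturbation of $N$ is similar to a Hankel operator.
\end{proposition}

\begin{proof}
A subset of a segment with positive length has infinite energy, so the first claim is clear. Suppose that the second claim fails, and let $Y$ and $P_r$ be as in Lemma~\ref{lma.P}. The segment $I_j$ does not meet the spectrum of $-N$, so $YE(I_j)\in\bS_1$ by Proposition~\ref{prp.Ros}. Hence the compression $P_{r,j}$ of $P_r$ to $L^2(I_j)$ is trace class.

Let $\mathcal H_j$ be the singular integral operator in $L^2(I_j)$ with the kernel $(z-\zeta)^{-1}$, and let $\1_j$ be the indicator of $I_j$. Then $\norm{\mathcal H_j}\le\pi$ and $N_j\mathcal H_j-\mathcal H_jN_j=\jap{\cdot,\1_j}\1_j$. Therefore
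\[
\sum_j\abs{\jap{P_r\1_j,\1_j}}=\sum_j\bigl|\tr\bigl((P_{r,j}N_j-N_jP_{r,j})\mathcal H_j\bigr)\bigr|\le\pi\norm{P_rN-NP_r}_1 .
\]
The right side is bounded in $r$, while every term on the left tends to $1$ as $r\to1$. This is a contradiction.
\end{proof}

\end{document}
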